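\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Set systems avoiding a single configuration with large overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H$ be a $k$-uniform hypergraph with a bounded number of edges, and let $\chi$ be the number of colours needed to colour its vertices of degree at least two so that no colour is repeated in an edge. If $\chi>k$, then $H$ has positive Tur\'an density. We show that if $\chi\le(1-\zeta)k$ and $C\le k\le n/C$, then every $H$-free family of $k$-subsets of $[n]$ is essentially contained in $\sigma-1$ stars, where $\sigma$ is the crosscut number of $H$. This determines the Tur\'an number of $H$ asymptotically. We also find it exactly for a large class of $H$, and in particular we show that it equals $\binom{n-1}{k-1}$ precisely when some vertex of $H$ lies in all edges but one. Thus any single simplex satisfying the colouring condition already forces the Erd\H{o}s--Chv\'atal bound. For fixed $k$ and large $n$, the asymptotic formula holds as soon as $\chi\le k-C$. Results of this kind were known in the range $n\ge Ck$ when the edges of $H$ overlap in a bounded number of vertices; here the overlaps may have size linear in $k$.
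\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom{X}{k}$ for the collection of $k$-subsets of $X$. A \emph{star} is the family of all members of $\binom{[n]}{k}$ through a given point. For a $k$-uniform hypergraph $H$, let $\ex(n,H)$ be the largest size of a family $\FF\subseteq\binom{[n]}{k}$ with no copy of $H$. In this language, the Erd\H{o}s--Ko--Rado theorem \cite{ekr} says that $\ex(n,H)=\binom{n-1}{k-1}$ when $H$ is a pair of disjoint edges and $n\ge2k$.

\begin{definition}
A \emph{$d$-simplex} consists of $d+1$ sets with no common point, any $d$ of which have a common point.
\end{definition}

Erd\H{o}s and Chv\'atal \cite{chv} conjectured that a star is still the largest family when all $d$-simplices are forbidden, provided $k>d$ and $n\ge(d+1)k/d$. Currier \cite{cur} proved this for $d\ge3$ and $n\ge2k-d+2$, forbidding only the simplex-clusters, which are the simplices on at most $2k$ points. The conjecture and its simplex-cluster form were recently completed by Huang \cite{huang} and by Wu and Feng \cite{wf}.

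These theorems forbid many configurations at once. Behind them lies a broader question: which single configurations force the Erd\H{o}s--Ko--Rado bound, and what is the answer for the others? Two parameters will govern our answer.

\begin{definition}
A vertex of $H$ is \emph{pendant} if it lies in exactly one edge. The vertices lying in at least two edges form the \emph{center}. We write $\chi(H)$ for the least number of colours in a colouring of the center in which no edge contains two vertices of the same colour. A \emph{crosscut} is a set of vertices meeting every edge exactly once, and $\sigma(H)$ is the least size of a crosscut.
\end{definition}

The $k$-sets meeting a fixed $(\sigma(H)-1)$-set exactly once form an $H$-free family. Deciding when this construction is asymptotically optimal is one of the main problems of the area; see \cite{mv,kllm}. For fixed $k$ and $n\to\infty$, Frankl and F\"uredi \cite{ff} obtained asymptotic results when $k$ is somewhat larger than the size of the center, and F\"uredi and Jiang \cite{fj} treated a large class of subgraphs of hypergraph trees (see also \cite{fjkmv}). The closest results to ours are those of Keller and Lifshitz \cite{kl}. They reached the range $C<k<n/C$, with $C$ depending on the number of edges \emph{and on the size of the center}. Their work was extended by Lifshitz \cite{lif} to larger $k$, and by Keevash, Lifshitz, Long and Minzer \cite{kllm} to a growing number of edges. In all three papers, any two edges of $H$ meet in a bounded number of vertices.

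Our main theorem removes the bound on the overlaps.

\begin{theorem}\label{main}
For all $h\ge2$ and $\zeta,\eps\in(0,1)$ there is a constant $C$ with the following property. Let $C\le k\le n/C$, and let $H$ be a $k$-uniform hypergraph with $h$ edges and $\chi(H)\le(1-\zeta)k$. If $\FF\subseteq\binom{[n]}{k}$ is $H$-free, then some set of $\sigma(H)-1$ points meets all but at most $\eps\binom{n-1}{k-1}$ members of $\FF$. Consequently,
$$\left|\ex(n,H)-(\sigma(H)-1)\binom{n-1}{k-1}\right|\le\eps\binom{n-1}{k-1}.$$
\end{theorem}

For example, replace each vertex of $K_{t,t}$ by a set of size $k/3$, and add $k/3$ pendant vertices to each edge. The center has $2tk/3$ vertices, but $\chi=2k/3$, so the Tur\'an number is about $(t-1)\binom{n-1}{k-1}$. Under a natural criticality condition, the same one as in \cite{kl}, we obtain an exact result.

\begin{theorem}\label{exact}
For all $h\ge2$ and $\zeta\in(0,1)$ there is a constant $C$ with the following property. Let $n,k,H$ be as in Theorem \ref{main}, and let $s\ge1$. Suppose that no $s$ vertices meet all edges of $H$, but some set of $s$ vertices misses one edge and meets each of the others exactly once. Then
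$$\ex(n,H)=\binom nk-\binom{n-s}{k},$$
and every extremal family consists of all $k$-sets meeting some fixed $s$-set.
\end{theorem}

\begin{corollary}\label{star}
For $n,k,H$ as above and $C=C(h,\zeta)$ large enough, we have $\ex(n,H)=\binom{n-1}{k-1}$ if and only if the maximum degree of $H$ is $h-1$. In that case stars are the only extremal families. In particular, this holds whenever $H$ is a simplex.
\end{corollary}

Indeed, maximum degree $h-1$ is the case $s=1$ of Theorem \ref{exact}. If the maximum degree is $h$, then $\sigma(H)=1$ and Theorem \ref{main} applies. If it is at most $h-2$, then a star together with one more set is $H$-free.

The colouring condition is asymptotically best possible. If $\chi(H)>k$, then $H$ is not $k$-partite, so $\ex(n,H)\ge\lfloor n/k\rfloor^k$. For large $n$ we can narrow the gap between the two behaviours to a constant.

\begin{theorem}\label{const}
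For every $h\ge2$ there is a constant $C$ such that every fixed $k$-uniform hypergraph $H$ with $h$ edges and $\chi(H)\le k-C$ satisfies
$$\ex(n,H)=(\sigma(H)-1+o(1))\binom{n-1}{k-1}\qquad\text{as }n\to\infty.$$
\end{theorem}

We should say what is not covered. We prove nothing when $k-C<\chi(H)\le k$; this window contains the whole Tur\'an problem for bipartite graphs. Our exact results concern stars with one-point centers and their unions, whereas \cite{kl} also treats families of sets through $t$ fixed points. Finally, for $d\ge2$ the simplices in Corollary \ref{star} have more than $2k$ vertices, so our results complement the simplex-cluster theorems and do not reprove them.

The overall plan, which is to find an approximating union of stars and then to remove the error, is the junta method of \cite{df,kl}. To handle large overlaps we group the points at random into blocks. This turns $\FF$ into a subset of $[q]^K$, where $q=\lfloor n/k\rfloor$ and $K$ is bounded. There the counting argument behind Erd\H{o}s's box theorem \cite{erd} produces a copy of $H$ that is correct in all but a bounded number of coordinates. We then arrange for those coordinates to carry pendant vertices, and repair them one edge at a time.

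\medskip
We write $\mu(\cdot)$ for the density of a family in its ambient set, which will be some $\binom{X}{k}$ or $[q]^K$. The \emph{link} of a set $V$ is $\FF(V)=\{A\setminus V:V\subseteq A\in\FF\}$, a subfamily of $\binom{[n]\setminus V}{k-|V|}$. For $\BB\subseteq[q]^K$ and $P\subseteq[K]$, let $\BB_{-P}$ be the projection of $\BB$ that forgets the coordinates in $P$. A \emph{line in direction $i$} is a set of $q$ words that differ only in coordinate $i$. We use three standard facts.

\begin{enumerate}
\item[(F1)] (See \cite{gm}.) For $a\le n/2$, every real function $f$ on $\binom{[n]}{a}$ has an orthogonal decomposition $f=f_0+\dots+f_a$. Here $f_0=\E f$, and $f_0+f_1$ is the projection of $f$ on the span of the indicators of stars. For a uniformly random disjoint pair $A,A'$ we have $\E f(A)f(A')\le f_0^2+\frac{a}{n-a}\E f^2$. If $a\le b\le n$, and $g(B)$ is the average of $f$ over the $a$-subsets of a $b$-set $B$, then $\E g^2\le\sum_d(a/b)^d\,\E f_d^2$.
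\item[(F2)] (Shearer's inequality \cite{cgfs}, in the form of \cite{fin}.) Let $\BB\subseteq[q]^K$. If a random set $P$ contains each coordinate with probability at least $\theta$, then some value of $P$ satisfies $\mu(\BB_{-P})\ge\mu(\BB)^{1-\theta}$. Also, $\mu(\BB)^{K-1}\le\prod_j\mu(\BB_{-\{j\}})$, which is the Loomis--Whitney inequality.
\item[(F3)] (See \cite{mcd}.) The set of words at Hamming distance more than $d$ from a nonempty $\BB\subseteq[q]^K$ has density at most $e^{-d^2/(2K)}/\mu(\BB)$.
\end{enumerate}

We begin with the random grouping.

\begin{definition}
Let $w_1,\dots,w_K$ be positive integers with sum $k$, called \emph{weights}, and let $qk\le n$. A \emph{grid} is a system $V$ of pairwise disjoint sets $V_{i,a}\subseteq[n]$, for $i\in[K]$ and $a\in[q]$, with $|V_{i,a}|=w_i$. For $x\in[q]^K$ put $V(x)=\bigcup_iV_{i,x_i}$, and for $\FF\subseteq\binom{[n]}{k}$ put $\FF^V=\{x:V(x)\in\FF\}$.
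\end{definition}

\begin{lemma}\label{sample}
For $q\ge2$ and a uniformly random grid, $\mu(\FF^V)$ has mean $\mu(\FF)$ and variance at most $(K+2)\mu(\FF)/q$.
\end{lemma}

\begin{proof}
Each $V(x)$ is a uniformly random $k$-set, which gives the mean. Two independent random words $x,x'$ agree in some coordinate with probability at most $K/q$. Such pairs contribute at most $K\mu(\FF)/q$ to the second moment. Otherwise $V(x),V(x')$ is a uniformly random disjoint pair. By (F1), both sets then lie in $\FF$ with probability at most $\mu(\FF)^2+2\mu(\FF)/q$.
\end{proof}

Next we describe copies of $H$ inside a grid. Let $E_1,\dots,E_h$ be the edges of $H$, and suppose $\chi(H)\le k$. Colour the center with $\chi(H)$ colours, and give the pendant vertices of each edge the colours of $[k]$ that the edge is missing. This partitions the vertices into $k$ crosscuts, which we call \emph{columns}. The \emph{type} of a column is the partition of $[h]$ in which $e$ and $f$ are together when $E_e$ and $E_f$ contain the same vertex of that column. The number of columns of each type determines $H$.

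The last $k-\chi(H)$ columns consist of pendant vertices, so they have the \emph{discrete} type, in which all parts are singletons. We call these columns \emph{free}, and let $m_\pi$ be the number of other columns of type $\pi$. Throughout, $R$ is the number of partitions of $[h]$, and $N=h^R$.

\begin{definition}
A \emph{frame} for $H$ with \emph{surplus} $S$ is a list of weights $w_1,\dots,w_K$ with sum $k$, together with a partition of $[K]$ into classes. Each class has a type and a \emph{quota}, subject to two conditions.
\begin{enumerate}
\item[(i)] A class with positive quota has exactly $S$ more coordinates than its quota, and all of them have the same weight.
\item[(ii)] For each $\pi$, the sum of quota times weight over the classes of type $\pi$ with positive quota is $m_\pi$.
\end{enumerate}
A set $P\subseteq[K]$ is \emph{admissible} if its complement contains exactly the quota from each class. Words $x^1,\dots,x^h\in[q]^K$ have \emph{type $\pi$ at $i$} if $x^e_i=x^f_i$ exactly when $e,f$ lie in the same part of $\pi$. They \emph{realize} $P$ if they have the discrete type at each $i\in P$, and at each $i\notin P$ they have the type of the class of $i$.
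\end{definition}

If $x^1,\dots,x^h$ realize an admissible set, then $V(x^1),\dots,V(x^h)$ is a copy of $H$, with $V(x^e)$ in the role of $E_e$. The purpose of the surplus is that \emph{any set of at most $S$ coordinates is contained in an admissible set}. The next lemma is where we need linearly many free columns.

\begin{lemma}\label{frame}
Suppose that $H$ has at least $\zeta k$ free columns, that $L\ge8/\zeta$ is an integer, and that $k\ge RL$. Then $H$ has a frame with surplus $S=\lceil\zeta L/4\rceil$ such that:
\begin{enumerate}
\item[(a)] all weights are at most $2k/L$, and $3\le K\le5RL$;
\item[(b)] for each $i\in[K]$ there is a random admissible set that always contains $i$, and contains each coordinate with probability at least $\zeta/16$;
\item[(c)] if $m_\pi\ge1$, then some class of type $\pi$ has weight $1$ and positive quota.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $2\le S\le\zeta L/2$. Whenever $m_\pi\ge1$, write $m_\pi=Lu_\pi+r_\pi$ with $1\le r_\pi\le L$. Create a class of type $\pi$ with weight $1$ and quota $r_\pi$. If $u_\pi\ge1$, create another with weight $u_\pi$ and quota $L$. The total weight of these classes is at most
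$$\sum_\pi m_\pi+S\sum_\pi(u_\pi+1)\le(1-\zeta)k+\frac{Sk}{L}+SR\le k.$$
Split the remaining weight among at most $L$ coordinates, each of weight at most $\lceil k/L\rceil$. These form one more class, of discrete type and quota $0$. Now (a) and (c) are immediate. For (b), choose uniformly among the admissible sets containing $i$. A class with positive quota has at most $2L$ coordinates, so each coordinate is chosen with probability at least $(S-1)/(2L)\ge\zeta/16$.
\end{proof}

In what follows, ``$q$ is large'' means large in terms of $h$, $K$ and the other constants named. Since $K\le5RL$ in Lemma \ref{frame}, any constant that depends on $K$ can be chosen in terms of $h$ and $L$ alone. Our first embedding step finds words that have the right type almost everywhere.

\begin{lemma}\label{box}
Assign a type to each coordinate of $[q]^K$, where $q\ge h^2$. Let $D\ge0$ be an integer, and let $\BB\subseteq[q]^K$ satisfy
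$$\mu(\BB)^N>2^K(h^2/q)^{D+1}.$$
Then some $x^1,\dots,x^h\in\BB$ have the assigned type at all but at most $D$ coordinates.
\end{lemma}

\begin{proof}
Group the coordinates by type into $r\le R$ blocks, and choose $h$ independent uniformly random words on each block. We claim that all $h^r$ concatenations lie in $\BB$ with probability at least $\mu(\BB)^{h^r}\ge\mu(\BB)^N$. To see this, pass from one word to $h$ words on one block at a time. Conditioning on the other blocks and applying Jensen's inequality shows that a probability $p$ becomes a probability of at least $p^h$.

Call a coordinate bad if two of the $h$ words on its block agree there. The coordinates are bad independently, each with probability at most $h^2/q$. So more than $D$ are bad with probability at most $2^K(h^2/q)^{D+1}$. Hence there is an outcome with all concatenations in $\BB$ and at most $D$ bad coordinates. On the block of type $\pi$, let $x^e$ be the $j$th word if $e$ lies in the $j$th part of $\pi$.
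\end{proof}

To repair the bad coordinates, we need to be able to change the words one at a time.

\begin{definition}
A family $\BB\subseteq[q]^K$ is \emph{flexible} if there is a set $Q$ of at most two coordinates with the following property. Whenever $x\in\BB$, $P\supseteq Q$, and $Z_i\subseteq[q]$ has size less than $h$ for each $i\in P$, some $x'\in\BB$ agrees with $x$ outside $P$ and has $x'_i\notin Z_i$ for all $i\in P$.
\end{definition}

\begin{lemma}\label{flex}
Fix $c>0$ and a frame with surplus $S\ge cN+3$, and let $q$ be large. Then every flexible family $\BB$ with $\mu(\BB)\ge q^{-c}$ contains words realizing an admissible set.
\end{lemma}

\begin{proof}
Give each coordinate the type of its class, and apply Lemma \ref{box} with $D=\lceil cN\rceil$. As $D+2\le S$, some admissible $P$ contains both $Q$ and the exceptional coordinates. Now change $x^1,\dots,x^h$ in turn on $P$, each time avoiding the values taken by the earlier words.
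\end{proof}

We can now describe the families in a grid that contain no copy of $H$. The deletion argument is in the spirit of F\"uredi's homogeneous families \cite{fur} and their use in \cite{ff}. For $\cA\subseteq[q]^K$, the \emph{slice} $\cA_{i,a}\subseteq[q]^{K-1}$ is obtained from the words of $\cA$ with $x_i=a$ by omitting coordinate $i$.

\begin{lemma}\label{structure}
Fix $c\ge2$, $\eps>0$ and a frame with $K\ge3$ and surplus $S\ge(c+1)N+3$. There is $\eta=\eta(h,K,\eps)>0$ such that the following holds for large $q$. Suppose that $\cA\subseteq[q]^K$ contains no words realizing an admissible set.
\begin{enumerate}
\item[(i)] If $\mu(\cA)\ge q^{-c}$, then there are $i\in[K]$ and $\cA'\subseteq\cA$ such that $|\cA'|\ge|\cA|/(2hK)$, and $\cA'$ has at most one word on each line in direction $i$.
\item[(ii)] If $\mu(\cA)\ge\eps/q$, then some slice of $\cA$ has density at least $\eta$.
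\end{enumerate}
\end{lemma}

\begin{proof}
(i) As long as some line contains between $1$ and $h-1$ of the remaining words, delete those words. What is left is flexible with $Q=\emptyset$, since its coordinates can be changed one at a time. By Lemma \ref{flex} it has density less than $q^{-c-1}$. So at least half of $\cA$ was deleted, and at least $|\cA|/(2K)$ words were deleted along lines in a single direction $i$. Keep one word from each of these deletions. No line is used twice, so this gives $\cA'$.

(ii) The family $\cA'$ from (i) is the graph of a function $x_i=\phi(y)$. Its domain $\DD\subseteq[q]^{K-1}$ has density at least $\delta_0=\eps/(2hK)$. Fix $j\ne i$. We claim that $\phi$ is constant along lines in direction $j$ on some subset of $\DD$ of density at least $\mu(\DD)/(4h)$.

Repeatedly delete from $\DD$ the remaining words on
\begin{enumerate}
\item[(1)] any line that contains fewer than $h$ of them, or
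\item[(2)] any line in direction $j$ on which they give fewer than $2h$ values of $\phi$.
\end{enumerate}
The graph of $\phi$ over what is left is flexible with $Q=\{i,j\}$. Indeed, we can first correct the coordinates in $P\setminus Q$ one at a time, affecting no other coordinate except $i$. The line in direction $j$ then contains $2h$ words with distinct values of $\phi$, and at most $2h-2$ of these are excluded by $Z_i$ and $Z_j$. By Lemma \ref{flex}, fewer than $q^{K-2}$ words are left. Deletions of kind (1) remove at most $hKq^{K-2}$ words. So for large $q$, deletions of kind (2) remove at least half of $\DD$. From each of them, keep the words with the most frequent value of $\phi$. This proves the claim.

Apply the claim for each $j\ne i$ in turn. We obtain a set of density at least $\delta_1=\delta_0(4h)^{-K}$ on which $\phi$ is constant along every line. Let $\DD^a$ be the part of this set where $\phi=a$, and put $m=K-1$. For each $j$, the projections $\DD^a_{-\{j\}}$ are pairwise disjoint. The Loomis--Whitney and AM--GM inequalities give
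$$\sum_a\mu(\DD^a)^{1-1/m}\le\frac1m\sum_j\sum_a\mu\big(\DD^a_{-\{j\}}\big)\le1.$$
Hence $\delta_1\le\sum_a\mu(\DD^a)\le\max_a\mu(\DD^a)^{1/m}$. As $\DD^a\subseteq\cA_{i,a}$, we may take $\eta=\delta_1^m$.
\end{proof}

Lemma \ref{structure} leads us to sets with dense links. The next lemma shows that dense families always contain $H$, even if each edge has to come from a different family.

\begin{lemma}\label{dense}
For all $h\ge2$ and $\zeta,\eta\in(0,1)$ there is a constant $C$ with the following property. Let $C\le k\le n/C$, let $H=\{E_1,\dots,E_h\}$ be $k$-uniform with $\chi(H)\le(1-\zeta)k$, and let $\FF_1,\dots,\FF_h\subseteq\binom{[n]}{k}$ have density at least $\eta$. Then there is a copy of $H$ in which the image of $E_e$ lies in $\FF_e$ for every $e$.
\end{lemma}

\begin{proof}
Take the frame of Lemma \ref{frame}, with $L$ so large that
$$\frac{4h}{\eta}\exp\left(-\frac{(S/h)^2}{2K}\right)\le\frac12.$$
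This is possible because $S\ge\zeta L/4$ and $K\le5RL$. Put $q=\lfloor n/k\rfloor$. By Lemma \ref{sample} and Chebyshev's inequality, for large $C$ there is a grid in which every $\cA_e=\FF_e^V$ has density at least $\eta/2$.

Let $\gamma=\eta2^{-K-2}$. Let $\cA'_e$ consist of those $x\in\cA_e$ such that, for every $P\subseteq[K]$, at least a $\gamma$ fraction of the words agreeing with $x$ outside $P$ lie in $\cA_e$. Each $P$ excludes a set of density at most $\gamma$, so $\mu(\cA'_e)\ge\eta/4$.

By (F3), at least half of all words are within distance $S/h$ of every $\cA'_e$. Such a word can be moved into each $\cA'_e$ by changes within a single set of at most $S$ coordinates, and hence within an admissible set. There are at most $2^K$ admissible sets. So for one of them, say $P$, the family $\BB=\bigcap_e(\cA'_e)_{-P}$ has density at least $2^{-K-1}$.

Lemma \ref{box} with $D=0$ gives $z^1,\dots,z^h\in\BB$ with the correct type at every coordinate outside $P$. Extend these in turn to words $x^e\in\cA_e$. At least a $\gamma$ fraction of the extensions of $z^e$ lie in $\cA_e$, and at most an $hK/q<\gamma$ fraction agree with an earlier word somewhere on $P$. So we can make the words realize $P$.
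\end{proof}

A dense slice corresponds to a block $V_{i,a}$ with a dense link, and this block may be very large. We need to replace it by a single point. We do so by showing that the family of such blocks has substantial weight on the first level of (F1), and then using a fourth moment argument of the kind behind the Friedgut--Kalai--Naor theorem \cite{fkn}.

\begin{lemma}\label{vertex}
For all $h\ge2$ and $\zeta,\eps\in(0,1)$ there are $\eta,C>0$ with the following property. Let $n,k,H$ be as in Theorem \ref{main}, and let $\FF\subseteq\binom{[n]}{k}$ be $H$-free with $|\FF|>\eps\binom{n-1}{k-1}$. Then some point lies in at least $\eta\binom{n-1}{k-1}$ members of $\FF$.
\end{lemma}

\begin{proof}
Put $q=\lfloor n/k\rfloor$. Passing to a subfamily, we may assume that $\eps/(2q)\le\mu(\FF)\le1/q$. Take the frame of Lemma \ref{frame} with $S\ge3N+3$, and note that all weights are at most $\zeta k/2$. Let $\eta_1\le1$ be given by Lemma \ref{structure}(ii), with $c=2$ and with $\eps/4$ in place of $\eps$. All constants below depend only on $h,\zeta,\eps$, and $C$ is chosen last.

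We first find many blocks with dense links. For a random grid, let $Z$ be the number of slices of $\FF^V$ with density at least $\eta_1$. Deleting the words in these slices leaves a family of density less than $\eps/(4q)$. Thus $\mu(\FF^V)\le(\eps/4+Z)/q$, and so $\E Z\ge\eps/4$.

Let $\HH_i$ be the family of $w_i$-sets $U$ with $\mu(\FF(U))\ge\eta_1/2$. Conditioned on $V_{i,a}=U$, the sets $V_{j,b}$ with $j\ne i$ form a random grid in $[n]\setminus U$. If $U\notin\HH_i$, then by Lemma \ref{sample} the slice $(i,a)$ has density at least $\eta_1$ with probability at most $4(K+2)\mu(\FF(U))/(q\eta_1^2)$. The average of $\mu(\FF(U))$ over $U$ is $\mu(\FF)\le1/q$. Summing over the $Kq$ slices gives
$$\frac\eps4\le\E Z\le q\sum_i\mu(\HH_i)+O(1/q).$$
So for some $i$, writing $\HH=\HH_i$, $w=w_i$, $\beta=\mu(\HH)$ and $c_1=\eps/(8K)$, we have
\begin{equation}\label{beta}
\frac{c_1}{q}\le\beta\le\frac{2}{\eta_1q}.
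\end{equation}
The upper bound is Markov's inequality.

Let $f$ be the indicator of $\HH$, and let $W=\E f_1^2$. We show next that $W$ is at least a constant multiple of $\beta$. Put $M=\lceil48h/c_1\rceil$ and $t=\lfloor q/(2M)\rfloor\ge q/(3M)$. Choose uniformly at random pairwise disjoint sets $\Omega,U_1,\dots,U_t\subseteq[n]$ with $|\Omega|=\lfloor n/2\rfloor$ and $|U_j|=Mw$. Call $U\in\HH$ \emph{good} if it is disjoint from $\Omega$, and at least an $\eta_1/4$ fraction of the $(k-w)$-subsets of $\Omega$ lie in $\FF(U)$.

Fewer than $h$ of the sets $U_j$ contain a good set. Otherwise we would have $h$ disjoint good sets. Apply Lemma \ref{dense} to their links inside $\Omega$, with $\zeta/2$ in place of $\zeta$, and to the hypergraph obtained from $H$ by deleting $w$ free columns. Adding the good sets back gives a copy of $H$ in $\FF$, a contradiction. So if $u$ is the fraction of $w$-subsets of $U_1$ that are good, then
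$$\Pr(u>0)\le\frac ht\le\frac{3hM}{q}.$$

A random $w$-subset $U$ of $U_1$ is uniformly distributed, and given $U$, the set $\Omega$ is uniform in $[n]\setminus U$. By (F1), the density of $\FF(U)$ inside $\Omega$ has variance at most $k/|\Omega|\le3/q$. So each $U\in\HH$ is good with conditional probability at least $1/2$, and $\E u\ge\beta/2$. Moreover, $u$ is at most the average of $f$ over $\binom{U_1}{w}$. By Cauchy--Schwarz and (F1),
$$\frac{\beta^2}{4}\le\Pr(u>0)\,\E u^2\le\frac{3hM}{q}\left(\beta^2+\frac WM+\frac{\beta}{M^2}\right).$$
The first term on the right contributes at most $\beta^2/16$ for large $q$. So does the third, by \eqref{beta} and the choice of $M$. Therefore
$$W\ge\frac{q\beta^2}{24h}\ge\rho\beta,\qquad\text{where }\rho=\frac{c_1}{24h}.$$

Finally we extract a point. Write $f_1(U)=\sum_{v\in U}a_v$ with $\sum_va_v=0$, and let $d_v=\Pr(U\in\HH\mid v\in U)$ for a random $w$-set $U$. Then
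$$d_v-\beta=\frac{n-w}{n-1}\,a_v\qquad\text{and}\qquad W=\frac{n-w}{n-1}\cdot\frac wn\sum_va_v^2.$$
Let $a=\max_v|a_v|$. By Hoeffding's comparison theorem \cite[Theorem 4]{hoe}, the fourth moment of a sum sampled without replacement is at most that of the sum sampled with replacement. Hence
$$\E f_1^4\le\frac wn\sum_va_v^4+3\Big(\frac wn\sum_va_v^2\Big)^2\le2a^2W+12W^2.$$
By H\"older's inequality, $W^4=(\E ff_1)^4\le\beta^3\,\E f_1^4$. Since $W\le\beta$, this gives $\rho^3\le2a^2+12\beta$. For large $q$, it follows from \eqref{beta} that $a\ge\rho^{3/2}/2$. As $|a_v|\le2\max(d_v,\beta)$, some $v$ has $d_v\ge\rho^{3/2}/4$. The density of $\FF(\{v\})$ is the average of $\mu(\FF(U))$ over the $w$-sets $U\ni v$, so it is at least $\eta_1\rho^{3/2}/8$.
\end{proof}

With these lemmas in hand, the main theorem follows quickly.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\sigma=\sigma(H)\le h$, and let $X$ be a crosscut of size $\sigma$. Let $\eta$ be given by Lemma \ref{vertex}, and let $T$ be the set of points lying in at least $\eta\binom{n-1}{k-1}$ members of $\FF$. Applying Lemma \ref{vertex} to the members of $\FF$ that miss $T$, we see that there are at most $\eps\binom{n-1}{k-1}$ of them.

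Suppose that $|T|\ge\sigma$, and identify $X$ with a subset of $T$. For large $C$, the link of each point of $X$ has density at least $\eta/2$ in $\binom{[n]\setminus X}{k-1}$. The hypergraph $H-X$ with edges $E_e\setminus X$ is $(k-1)$-uniform, and $\chi(H-X)\le\chi(H)\le(1-\zeta/2)(k-1)$. Apply Lemma \ref{dense} to it, with $\FF_e$ the link of the point in $E_e\cap X$. This gives a copy of $H$ in $\FF$, a contradiction. Hence $|T|\le\sigma-1$, which proves the first assertion and the upper bound.

For the lower bound, the $k$-sets meeting a fixed $(\sigma-1)$-set exactly once form an $H$-free family. Its size is $(\sigma-1)\binom{n-\sigma+1}{k-1}$, which is at least $(\sigma-1-\eps)\binom{n-1}{k-1}$ for large $C$.
\end{proof}

For the exact result, we show that the sets outside the stars force many more sets to be missing from the stars.

\begin{proof}[Proof of Theorem \ref{exact}]
The $k$-sets meeting a fixed $s$-set form an $H$-free family, so it remains to prove the upper bound and uniqueness. Say that $E_h$ is the edge missed by the $s$ given vertices. Adding a pendant vertex of $E_h$ to them gives a crosscut $X$, and so $\sigma(H)=s+1$.

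Partition $H-X$ into columns as before, and add $X$ as a column that is not free. After halving $\zeta$, we may assume that there are at least $\zeta k$ free columns. The type $\pi_0$ of $X$ has $s+1$ parts, one of which is $\{h\}$. Put $\theta=\zeta/16$ and $c=2/\theta$, and take the frame of Lemma \ref{frame} with $S\ge(c+1)N+3$. Then $K$ is bounded in terms of $h$ and $\zeta$. We choose $\eps$ small in terms of $h$ and $\zeta$, and then $C$ large.

Let $\FF$ be $H$-free with $|\FF|\ge\binom nk-\binom{n-s}{k}$. Let $T$ be the $s$-set given by Theorem \ref{main}, and put $\Omega=[n]\setminus T$ and $q=\lfloor|\Omega|/k\rfloor$. Define
$$\GG=\FF\cap\binom\Omega k,\qquad\MM=\Big\{Y\in\binom{\Omega}{k-1}:Y\cup\{v\}\notin\FF\text{ for some }v\in T\Big\}.$$
The lower bound on $|\FF|$ implies that $|\MM|\le|\GG|\le\eps\binom{n-1}{k-1}$. Taking densities on the ground set $\Omega$ and writing $m=\mu(\MM)$, we get
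\begin{equation}\label{mass}
m\le2\eps\qquad\text{and}\qquad m\le q\,\mu(\GG).
\end{equation}

Fix a grid $V$ in $\Omega$, and let $\cA=\GG^V$. Omitting a coordinate $l$ of weight $1$ gives a grid for $(k-1)$-sets. Let $\nu_l$ be the density of $\MM$ in that grid, and let $\nu$ be the sum of the numbers $\nu_l$. Let $\alpha$ be the maximum of $\mu(\cA_{-P})$ over admissible sets $P$. We claim that
\begin{equation}\label{two}
\alpha\le2h\nu\qquad\text{and}\qquad q\,\mu(\cA)\le\frac\alpha q+2hK\alpha^{1+\theta}.
\end{equation}

For the first inequality, let $P$ attain the maximum. By Lemma \ref{frame}(c), there is a coordinate $l\notin P$ of weight $1$ and type $\pi_0$. Choose random words $x^1,\dots,x^h$ as follows. At each coordinate, take the type required for realizing $P$, and give its parts independent uniformly random values. Each $x^e$ is then uniformly distributed. With probability $\alpha$, the word $x^h$ agrees outside $P$ with some $y\in\cA$, which we choose as a function of $x^h$. Given $x^h$, the words $x^1,\dots,x^{h-1},y$ fail to realize $P$ with probability at most $Kh^2/q\le1/2$.

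If they do realize $P$, they give a copy of $H$ in which coordinate $l$ supplies the column $X$. Replacing the $s$ vertices of this column that lie outside $V(y)$ by the points of $T$ gives another copy of $H$. Its last edge lies in $\FF$, so one of the other edges does not. Hence for some $e<h$, the set obtained from $V(x^e)$ by omitting coordinate $l$ lies in $\MM$. Each of these events has probability $\nu_l$, so $\alpha/2\le h\nu_l$.

For the second inequality, suppose first that $\mu(\cA)\le q^{-c}$. By (F2) and Lemma \ref{frame}(b), we have $\alpha\ge\mu(\cA)^{1-\theta}\ge q^2\mu(\cA)$, as required. Otherwise, since $\GG$ is $H$-free, Lemma \ref{structure}(i) gives a direction $i$ and a subfamily $\cA'$. Let $\BB$ be the union of the lines in direction $i$ that meet $\cA'$. Then $\mu(\BB)\ge q\mu(\cA)/(2hK)$, and $\BB_{-P}\subseteq\cA_{-P}$ whenever $i\in P$. By (F2) and Lemma \ref{frame}(b) again, $\alpha\ge\mu(\BB)^{1-\theta}$. Thus $\mu(\BB)\le\alpha^{1+\theta}$, and \eqref{two} is proved.

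Now choose the grid at random. By Lemma \ref{sample}, we have $\E\nu\le Km$ and $\E\nu^2\le K^2m(m+(K+2)/q)$. By H\"older's inequality,
$$\E\nu^{1+\theta}\le(\E\nu)^{1-\theta}(\E\nu^2)^\theta\le K^2m\Big(m+\frac{K+2}{q}\Big)^{\theta}.$$
Taking expectations in \eqref{two} and using $m\le2\eps$, we obtain
$$q\,\mu(\GG)\le m\left(\frac{2hK}{q}+(2hK)^3\Big(2\eps+\frac{K+2}{q}\Big)^{\theta}\right)\le\frac m2,$$
provided that $\eps$ is small and $C$ is large. Together with \eqref{mass}, this forces $m=0$ and $\GG=\emptyset$. So every member of $\FF$ meets $T$, and the lower bound on $|\FF|$ shows that $\FF$ contains all $k$-sets that do.
\end{proof}

When $k$ is fixed there is no need to group the points, and this is why a bounded number of free columns is enough.

\begin{proof}[Proof of Theorem \ref{const}]
The lower bound was given in the proof of Theorem \ref{main}. For the upper bound, put $S=3N+3$ and $C=RS$. Take the frame with $K=k$ and all weights $1$ that has one class of size $m_\pi+S$ and quota $m_\pi$ for each $\pi$ with $m_\pi\ge1$. The remaining coordinates form a class of discrete type and quota $0$.

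Let $\FF$ be $H$-free, let $\eps>0$, and put $q=\lfloor n/k\rfloor$ and $\sigma=\sigma(H)$. Let $\eta$ be given by Lemma \ref{structure}(ii) with $c=2$, and let $T$ be the set of points of degree at least $\eta q^{k-1}$. In every grid, the members of $\FF$ that miss $T$ have no slice of density at least $\eta$, so they have density less than $\eps/q$. Averaging over grids, there are at most $2\eps\binom{n-1}{k-1}$ such members.

For a crosscut $X$ of size $\sigma$, the hypergraph $H-X$ is $(k-1)$-partite. By Erd\H{o}s's theorem \cite{erd}, every $(H-X)$-free family has $o(n^{k-1})$ members. Hence the links of any $\sigma$ points have only $o(n^{k-1})$ members in common. It follows that the degrees of any bounded set of points sum to at most $(\sigma-1+o(1))\binom{n-1}{k-1}$. Each point of $T$ has degree at least $\eta q^{k-1}$, so $|T|$ is bounded in terms of $h$, $k$ and $\eta$. The same estimate therefore applies to $T$, and
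$$|\FF|\le(\sigma-1+2\eps+o(1))\binom{n-1}{k-1}.$$
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
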